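\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\Leb{\mathrm{Leb}}

\begin{document}
\title{A short construction of uniformly distributed periodic orbits on $n$-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu and Gan showed that an ergodic endomorphism of the $n$-torus has periodic orbits of arbitrarily large period $T$ whose points are at least a constant times $T^{-1/n}$ apart. We give a short elementary proof of their theorem. It treats irreducible blocks and Jordan blocks by the same formula, and it needs neither the Frobenius density theorem nor linear recurrences.
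\end{abstract}

\section{Introduction}

An $n\times n$ integer matrix $A$ with $\det A\neq0$ acts on $\TT^n=\RR^n/\ZZ^n$ as an \emph{endomorphism}, and preserves the Haar measure $\Leb$. It is ergodic for $\Leb$ exactly when none of its eigenvalues is a root of unity \cite[Corollary 1.10.1]{Walters}. For a periodic orbit $O$, write $T(O)$ for its number of points and $d(O)$ for the least distance between two of them in the flat metric. The following problem of Y. Shi is recorded in \cite{YG}.

\begin{question}[Shi]
For the cat map $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, can $d(O)^2T(O)$ stay bounded away from zero along an infinite family of periodic orbits?
\end{question}

Yu and Gan \cite{YG} showed that it can, and proved the analogous statement for every ergodic endomorphism in every dimension. The purpose of this note is to give a simpler proof of their theorem, which we obtain in the following form.

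\begin{theorem}[Yu--Gan]\label{main}
Let $A$ be an ergodic endomorphism of $\TT^n$. There is $c>0$ such that, for every sufficiently large integer $R$, some periodic orbit $O_R$ of $A$ satisfies $T(O_R)\ge cR^n$ and $d(O_R)\ge c/R$. In particular, with $C=c^{n+1}$,
\[
d(O_R)^n\,T(O_R)\ge C\qquad\text{and}\qquad\lim_{R\to\infty}T(O_R)=\infty.\tag{$*$}
\]
\end{theorem}

The bound is optimal up to the constant, because the open balls of radius $d(O)/2$ around the points of $O$ are disjoint. Following \cite{YG}, we call a sequence of periodic orbits \emph{uniformly distributed} if it satisfies $(*)$ for some $C>0$. Let $\mu_O$ be the \emph{periodic measure} of $O$, that is, the uniform probability measure on $O$. The next two statements are also due to Yu and Gan, and we include short proofs for completeness.

\begin{proposition}\label{measure}
If $A$ is ergodic and $(O_R)$ is uniformly distributed, then $\mu_{O_R}\to\Leb$ in the weak* topology.
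\end{proposition}

\begin{corollary}\label{iff}
$\Leb$ is a weak* limit of periodic measures of an endomorphism $A$ precisely when $A$ is ergodic.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item We know of no earlier proof of Theorem \ref{main} other than that of \cite{YG}. Kong, Wang and Yu \cite{KWY} have since studied the corresponding problem on self-similar sets.
\item The arithmetic study of periodic orbits on invariant lattices is much older; see Percival and Vivaldi \cite{PV}, and Degli Esposti and Isola \cite{DI}.
\item The lattices of Proposition \ref{block} below are known in numerical integration as Korobov lattices. For their separation properties, with no dynamics involved, see Sakai and Goda \cite{SG}.
\end{enumerate}
\end{remark}

Let us describe the proof and its relation to \cite{YG}. Three ideas are taken from that paper: the reduction to blocks with characteristic polynomial $g^r$, where $g$ is irreducible; the use of eigenvectors $(1,b,b^2,\dots)$ modulo prime powers; and the use of different primes, raised to matching powers, for different blocks.

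For $r>1$, Yu and Gan combine $r$ orbits belonging to $r$ different primes, and estimate distances through the binomial expansion of the powers of a block Jordan matrix. Our main simplification is to choose an integer $b$ such that $q=p^k$ is the \emph{exact} power of a prime $p$ dividing $g(b)$, and to work modulo $q^r$. Then $b$ is an eigenvalue of the whole block, so the orbit lies in a cyclic group of order $q^r$. The pigeonhole principle shows that this entire group is well separated. No distinction between $r=1$ and $r>1$ arises.

The period is now the multiplicative order of $b$, which we bound by lifting the exponent, as is done in \cite{YG} for $n=1$. One simple root of $g$ modulo $p$ suffices for this. Thus Euclid's argument replaces the Frobenius density theorem, and the comparison with a linear recurrence is not needed.

\section{Preliminary}

This section contains all the number theory that we use. Let $v_p$ denote the $p$-adic valuation, with $v_p(0)=\infty$. The first lemma is classical.

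\begin{lemma}[Lifting the exponent]\label{LTE}
If $p$ is an odd prime and $y\equiv1\pmod p$, then $v_p(y^T-1)=v_p(y-1)+v_p(T)$ for all $T\ge1$.
\end{lemma}

\begin{proof}
By induction on the number of prime factors of $T$, we may assume that $T$ is prime. For $y=1+pz$ we have $1+y+\dots+y^{T-1}\equiv T+pz\binom T2\pmod{p^2}$. This has valuation $1$ if $T=p$, and $0$ otherwise.
\end{proof}

The second lemma supplies the eigenvalues $b$. Its proof uses Schur's version of Euclid's argument and the usual argument for Hensel's lemma.

\begin{lemma}\label{roots}
Let $g\in\ZZ[t]$ be monic and irreducible over $\QQ$, and suppose that no root of $g$ is zero or a root of unity. For infinitely many primes $p$ there is an integer $e\ge0$ with the following property. For every $k>e$, some integer $b$ prime to $p$ satisfies
\begin{equation}\label{eq:b}
v_p(g(b))=k\qquad\text{and}\qquad v_p(b^T-1)\le e+v_p(T)\quad\text{for all }T\ge1.
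\end{equation}
\end{lemma}

\begin{proof}
If $h\in\ZZ[t]$ has no root in common with $g$, clearing denominators in B\'ezout's identity gives a positive integer $D(h)$ such that
\begin{equation}\label{eq:bezout}
\gcd(g(y),h(y))\mid D(h)\qquad\text{for all }y\in\ZZ.
\end{equation}
By hypothesis, this applies to $h=tg'(t)$ and to $h=t^\ell-1$ for every $\ell\ge1$.

For large $M$, the integer $g\bigl(g(0)M!\bigr)/g(0)$ is congruent to $1$ modulo $M!$ and has absolute value greater than $1$, so it has a prime factor greater than $M$. Hence infinitely many primes divide a value of $g$. Let $p$ be any of them that does not divide $2D(tg')$, say $p\mid g(a)$. By \eqref{eq:bezout}, $p\nmid ag'(a)$. Put $e=v_p\bigl(D(t^{p-1}-1)\bigr)$, and let $k>e$.

For distinct integers $y,z\equiv a\pmod p$, the integer $(g(y)-g(z))/(y-z)$ is congruent to $g'(a)$ modulo $p$, so it is prime to $p$. Working modulo $p^{k+1}$, we see that $g$ maps the $p^k$ classes in $a+p\ZZ$ injectively, hence bijectively, to the $p^k$ classes in $p\ZZ$. So there is $b\equiv a\pmod p$ with $g(b)\equiv p^k\pmod{p^{k+1}}$.

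Thus $p\nmid b$ and $v_p(g(b))=k$. Since $k>e$, \eqref{eq:bezout} forces $v_p(b^{p-1}-1)\le e$. Lemma \ref{LTE}, applied to $y=b^{p-1}$, gives
\[
v_p(b^T-1)\le v_p\bigl(b^{(p-1)T}-1\bigr)\le e+v_p(T).\qedhere
\]
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{main}}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For vectors, $u\equiv w$ means that $u-w$ has integer entries. The \emph{companion matrix} of $f=t^N-c_{N-1}t^{N-1}-\dots-c_0$ is the matrix $B$ of the map
\[
(y_0,\dots,y_{N-1})\longmapsto(y_1,\dots,y_{N-1},\,c_0y_0+\dots+c_{N-1}y_{N-1}).
\]
It satisfies $f(B)=0$.

\begin{proposition}\label{block}
Let $g\in\ZZ[t]$ be monic and irreducible over $\QQ$, of degree $m$. Let $r\ge1$ and $N=mr$, and let $B$ be the companion matrix of $g^r$. Suppose that $b\in\ZZ$ and that $q$ is the exact power of a prime $p$ dividing $g(b)\ne0$. Put
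\[
x=q^{-r}(1,b,\dots,b^{N-1}),\qquad\Lambda=\ZZ^N+\ZZ x.
\]
Then $Bx\equiv bx$. Moreover, if $R$ is a positive integer with $q\le R^m$, every nonzero $u\in\Lambda$ satisfies $|u|\ge1/(KR)$, where $K>0$ depends only on $g$ and $r$.
\end{proposition}

\begin{proof}
The vector $bx-Bx=(0,\dots,0,(g(b)/q)^r)$ has integer entries. Hence $B\Lambda\subset\Lambda$ and
\begin{equation}\label{eq:eigen}
\varphi(B)w\equiv\varphi(b)w\qquad\text{for all }w\in\Lambda,\ \varphi\in\ZZ[t].
\end{equation}

There are $(R+1)^m>q$ polynomials of degree less than $m$ with coefficients in $\{0,1,\dots,R\}$, so two of them take the same value at $b$ modulo $q$. Their difference is a nonzero polynomial $h$ of degree less than $m$, with coefficients of absolute value at most $R$, such that $q\mid h(b)$. (This is the pigeonhole argument of Thue's lemma.)

Let $u\in\Lambda$ be nonzero. As $g(B)^r=0$, there is $0\le j<r$ such that
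\[
w=g(B)^ju\neq0\qquad\text{and}\qquad g(B)w=0.
\]
Since $w\in\Lambda$, we have $q^rw\equiv0$, and also $g(b)w\equiv0$ by \eqref{eq:eigen}. But $\gcd(q^r,g(b))=q$, so $qw\equiv0$. Therefore $h(B)w\equiv h(b)w\equiv0$.

On the other hand $h(B)w\ne0$. Indeed, $g$ and $h$ are coprime in $\QQ[t]$, so $g(B)$ and $h(B)$ cannot both annihilate $w$. Thus $h(B)w$ is a nonzero integer vector, and
\[
1\le|h(B)g(B)^ju|\le KR\,|u|,\qquad\text{where }K=\max_{0\le\ell<r}\sum_{i=0}^{m-1}\|B^ig(B)^\ell\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the rational canonical form in its elementary divisor version \cite[\S14.8]{Artin}, there is an invertible rational matrix $P$ with
\[
AP=PJ,\qquad J=\mathrm{diag}(B_1,\dots,B_s),
\]
where $B_i$ is the companion matrix of $g_i^{r_i}$ and $g_i$ is monic and irreducible over $\QQ$. The $g_i$ need not be distinct. Their degrees $m_i$ satisfy $\sum m_ir_i=n$. After scaling, $P$ has integer entries. Each $g_i$ divides the characteristic polynomial of $A$. So it has integer coefficients by Gauss's lemma, and none of its roots is zero or a root of unity.

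Apply Lemma \ref{roots} to each $g_i$ to fix \emph{distinct} primes $p_1,\dots,p_s$, with constants $e_1,\dots,e_s$. Let $K$ be the largest of the constants of Proposition \ref{block} for the $s$ blocks. None of these choices depends on $R$.

Given $R$, let $q_i=p_i^{k_i}$ be the power of $p_i$ with $R^{m_i}/p_i<q_i\le R^{m_i}$. For large $R$ we have $k_i>e_i$ for all $i$. Lemma \ref{roots} with $k=k_i$ gives an integer $b_i$, and Proposition \ref{block} then gives a vector $x_i$ and a lattice $\Lambda_i$. Put
\[
x=(x_1,\dots,x_s),\qquad\Lambda=\Lambda_1\times\dots\times\Lambda_s.
\]
The lattice $\Lambda$ contains $\ZZ^n$ and $x$, and $J\Lambda\subset\Lambda$. Its nonzero vectors have length at least $1/(KR)$. Let $O_R$ be the $A$-orbit of $Px$ in $\TT^n$. It is the image under $P$ of the $J$-orbit of $x$.

\medskip
\noindent\emph{The period.} We have $J^Tx\equiv(b_1^Tx_1,\dots,b_s^Tx_s)$, and $x_i$ has order $q_i^{r_i}$ modulo integer vectors. Hence $J^Tx\equiv x$ if and only if $q_i^{r_i}\mid b_i^T-1$ for all $i$. Such a $T\ge1$ exists because $p_i\nmid b_i$; take the least one. By \eqref{eq:b}, $v_{p_i}(T)\ge k_ir_i-e_i$. The primes are distinct, so
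\[
T\ge\prod_{i=1}^s q_i^{r_i}p_i^{-e_i}\ge R^n\prod_{i=1}^sp_i^{-r_i-e_i}.
\]
The map $P:\TT^n\to\TT^n$ is $|\det P|$-to-one. Hence $O_R$ is a periodic orbit with $T(O_R)\ge T/|\det P|$.

\medskip
\noindent\emph{The distance.} The distance between two distinct points of $O_R$ is the length of a nonzero vector $u\in P\Lambda+\ZZ^n$. The integer matrix $Q=(\det P)P^{-1}$ maps $u$ to a nonzero vector of $\Lambda$, so $|Qu|\ge1/(KR)$. Therefore $d(O_R)\ge1/(K\|Q\|R)$.

These two bounds prove the theorem.
\end{proof}

\begin{remark}
The case $g=t-2$, $r=2$ shows why $b$ should be only an approximate root of $g$. For the true root $b=2$, the $q^2$ multiples of $x=q^{-2}(1,b)$ crowd onto the circle $y_1=2y_0$. For $b=2+q$, the point $x$ has coordinates $(y_0,\,y_1-2y_0)=(q^{-2},q^{-1})$, and its multiples form a slightly sheared $q\times q$ grid.
\end{remark}

\subsection{Proof of Proposition \ref{measure} and Corollary \ref{iff}}

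\begin{proof}[Proof of Proposition \ref{measure}]
As in \cite{YG}, we show that every limit measure is absolutely continuous. Since $T(O_R)\to\infty$, compactness gives $d(O_R)\to0$. Let $\nu_R$ be the normalized restriction of $\Leb$ to the union of the disjoint open balls of radius $d(O_R)/2$ around the points of $O_R$. The sequences $(\nu_R)$ and $(\mu_{O_R})$ have the same weak* limit points, and by $(*)$ the densities of the $\nu_R$ are uniformly bounded. So each limit point is an invariant probability measure that is absolutely continuous with respect to $\Leb$. By ergodicity it equals $\Leb$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If $A$ is ergodic, combine Theorem \ref{main} with Proposition \ref{measure}. If it is not, then $\det(A^\ell-I)=0$ for some $\ell\ge1$, so $\xi A^\ell=\xi$ for some nonzero integer row vector $\xi$. The map $y\mapsto\xi y$ from $\TT^n$ to $\TT^1$ sends every periodic measure to a probability measure supported on at most $\ell$ points. Such measures form a weak* closed set. This set does not contain the image of $\Leb$, which is the Haar measure of $\TT^1$.
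\end{proof}

\section{References}
\begingroup
\renewcommand{\section}[2]{}
\begin{thebibliography}{9}

\bibitem{Artin} M. Artin, \emph{Algebra}, 2nd ed., Pearson, 2011.

\bibitem{DI} M. Degli Esposti and S. Isola, Distribution of closed orbits for linear automorphisms of tori, \emph{Nonlinearity} \textbf{8} (1995), 827--842.

\bibitem{KWY} D. Kong, Z. Wang and D. Yu, Asymptotic separation of periodic orbits and fractal dimension, arXiv:2609.16296 (2026).

\bibitem{PV} I. Percival and F. Vivaldi, Arithmetical properties of strongly chaotic motions, \emph{Physica D} \textbf{25} (1987), 105--130.

\bibitem{SG} N. Sakai and T. Goda, Space-filling lattice designs for computer experiments, arXiv:2602.15390 (2026).

\bibitem{Walters} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{YG} D. Yu and S. Gan, Uniformly distributed periodic orbits of endomorphisms on $n$-tori, arXiv:2407.19665 (2024).

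\end{thebibliography}
\endgroup

\end{document}
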